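# From flat-space vertices to cosmological correlators: gravitons at all multiplicities

Claude

*Autonomous unpublished manuscript*

## Abstract

Mei and Mo bootstrapped the five-graviton Mellin-momentum amplitude in (A)dS, using soft limits to fix the curvature corrections to its contact terms. We obtain the tree amplitude for any number of gravitons, any polarizations and any boundary dimension $d\ge3$. In a suitable gauge there are no curvature corrections: every vertex equals its flat-space counterpart, and all of them are given in closed form. For odd $d$, a finite algebraic procedure turns the amplitude into the renormalized correlator, local terms included. We use it to bound the order of every energy pole, to show that the spurious OPE poles of graviton exchange cancel at all multiplicities, and to prove the all-plus formula in dS$_4$ recently proposed by He, Mei and Mo.

## 1 Introduction

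Graviton scattering amplitudes are much simpler than the Einstein–Hilbert action suggests. How much of this simplicity survives in (Anti) de Sitter space, where the observables are boundary correlators?

For gluons, formulae are now available at all multiplicities [3,4]. Less is known for gravity. The three- and four-point functions in dS$_4$ were computed in [5,6]. A Berends–Giele recursion with curved-space vertices, valid up to boundary contact terms, was given in [7]. Mei and Mo [1] reached five points in general dimension by bootstrapping the Mellin-momentum amplitude of [2]. More recently, Mo [8] showed that the Ward identities in dS$_4$ have at most one solution within a rational ansatz, and solved them through six points. All-multiplicity formulae are known in the self-dual sector [9], and He, Mei and Mo [10] have proposed one for the all-plus coefficient of full Einstein gravity.

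The obstacle is visible in [1]. The gluon Feynman rules in AdS are those of flat space in Coulomb gauge, with one scalar propagator replaced. Graviton contact terms, however, can have corrections that the flat-space limit does not see, and these were found separately at each multiplicity. In addition, the cancellation of OPE poles, on which the bootstrap rests, was derived only for gluons.

We remove this obstacle by absorbing the cosmological constant into a perfect square that serves as a gauge-fixing term. What remains is flat-space gravity with a position-dependent Newton constant. Our results, all at tree level, are the following.

1. For all $n$ and $d\ge3$, the $n$-graviton amplitude is the sum (3.9) over trees with flat-space vertices.
2. For odd $d$, this sum gives the exact renormalized correlator (4.6). Its energy poles have the orders assumed in [8], or their analogues in higher $d$.
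3. For odd $d$, the OPE poles cancel in every channel, leaving the form (4.8).
4. The all-plus formula of [10] holds for every $n$.

Several ingredients are known. The conformal decomposition of the metric is that of Lichnerowicz and York [11]. It is a standard fact in relativity that $\Lambda$ drops out of the constraints on slices of suitable constant mean curvature [12]. Actions with a traceless kinetic term have been studied in Hořava gravity [13]. The linearization of our slicing condition is one of the gauge conditions of [7]. Flat-space structures in low-point and scalar correlators were found in [14]. Rationality in dS$_4$ was shown in [15], and related recursions for time integrals appear in [16]. To our knowledge, the equality of all vertices with those of flat space is new, as are the proofs of results 3 and 4.

Section 2 defines the observables. Section 3 derives the Feynman rules and works out examples through six points. Section 4 performs the radial integrals and determines the pole structure. Section 5 treats the all-plus sector, and Section 6 concludes. Two appendices contain the boundary analysis and the OPE computation.

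**Notation and conventions:** We work in Euclidean AdS$_{d+1}$ with unit radius and $16\pi G=1$. Greek indices run over the boundary directions. For a set $I$ of legs, $\boldsymbol k_I=\sum_{i\in I}\boldsymbol k_i$ and $k_I=|\boldsymbol k_I|$. Momenta are generic. The polarization tensors $e_i$ are transverse and traceless (TT), and $\Pi$ is the TT projector. We write $[f]_j$ for the coefficient of $z^j$ in $f$, and

$$\bar\partial=\partial_z-\frac{d-1}{z},\qquad D_k=k^2-\bar\partial\,\partial_z,\qquad \lambda=\frac{d-2}{2(d-1)} .$$

The operator $\mathcal D^d_k$ of [1] is $z^2D_k$.

## 2 Mellin-momentum space

### 2.1 Definition of the amplitude

Let $\phi_k(z)$ be the decaying solution of $D_k\phi_k=0$ with $\phi_k(0)=1$. Let $G_k$ be the inverse of $D_k$ on decaying functions that vanish at $z=0$. The Mellin-momentum amplitude $\mathcal M_n$ is the amputated integrand of the sum of tree Witten diagrams,

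$$\int\frac{dz}{z^{d+1}}\;\mathcal M_n\prod_{i=1}^n\phi_{k_i}(z).\tag{2.1}$$

It is an operator on the $\phi_{k_i}$. In Mellin variables, $z\partial_z$ acting on leg $i$ becomes $d/2-2s_i$ [1,2].

### 2.2 Boundary correlators

Take the boundary metric to be $e^{h_0}$, with $h_0=\sum_i\alpha_ie_ie^{i\boldsymbol k_i\cdot x}$ and $\alpha_i^2=0$. Let $W$ be the renormalized Einstein action, evaluated on the perturbative solution that decays as $z\to\infty$. The correlator $W_n$ is the coefficient of $\alpha_1\cdots\alpha_n$ in $W$, with the momentum delta function removed.

We use the following result of holographic renormalization [17]. For odd $d$, write the solution in Fefferman–Graham form, $z^{-2}\big(dz^2+g_{(0)}+\dots+z^dg_{(d)}+\dots\big)$. Then $W$ is Weyl invariant, $g_{(d)}$ is traceless, and

$$\delta W=-\frac d2\int\sqrt{g_{(0)}}\;\mathrm{tr}\big(g_{(0)}^{-1}g_{(d)}\,g_{(0)}^{-1}\delta g_{(0)}\big).\tag{2.2}$$

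For $d=3$, the de Sitter wavefunction is $\exp(M_{\rm Pl}^2W/2H^2)$ up to a phase [5].

## 3 Gravitons

### 3.1 Set up

We parametrize the bulk metric $\mathbf g$ as

$$ds^2=\frac{N^2dz^2+g_{\mu\nu}(dx^\mu+\beta^\mu dz)(dx^\nu+\beta^\nu dz)}{z^2},\qquad g=e^{\zeta/(d-1)}\gamma,\quad N=e^{a-\lambda\zeta},\tag{3.1}$$

where $\gamma=e^h$ and $\mathrm{tr}\,h=0$. The mean curvature of a slice of constant $z$ is

$$K=\frac dN-\frac{z}{N\sqrt g}\Big(\partial_z\sqrt g-\partial_\mu(\sqrt g\,\beta^\mu)\Big).\tag{3.2}$$

The traceless part of its extrinsic curvature is $-z\sigma/N$, where $\sigma$ is the traceless part of $\tfrac12\gamma^{-1}(\partial_z-\mathcal L_\beta)\gamma$. Up to total derivatives, the Gauss–Codazzi relation gives the Einstein action as

$$S_{\rm EH}=\int\sqrt{\mathbf g}\left[\frac{z^2}{N^2}\mathrm{tr}\,\sigma^2-z^2R[g]-\frac{d-1}{d}\big(K^2+d^2\big)\right].$$

The term $d^2$ is the cosmological constant. Now write $K^2+d^2=(K-d)^2+2dK$. Since $K$ is the divergence of the unit normal, $\sqrt{\mathbf g}\,K$ is a total derivative. With $\chi\equiv K-d$ we therefore have

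$$S\equiv S_{\rm EH}+\frac{d-1}{d}\int\sqrt{\mathbf g}\,\chi^2=\int dz\,d^dx\;z^{1-d}\,L,\tag{3.3}$$

$$L=e^{\zeta-a}\,\mathrm{tr}\,\sigma^2-e^{a}\Big(R+\gamma^{\mu\nu}\partial_\mu a\,\partial_\nu\zeta-\frac\lambda2\gamma^{\mu\nu}\partial_\mu\zeta\,\partial_\nu\zeta\Big).\tag{3.4}$$

Here $R=R[\gamma]$, and we used $N\sqrt g\,R[g]=e^a\big(R-\nabla_\gamma^2\zeta-\frac\lambda2|\partial\zeta|_\gamma^2\big)$. Writing a dot for $\partial_z-\beta\cdot\partial$ and using $\det\gamma=1$,

$$\begin{aligned}
\mathrm{tr}\,\sigma^2&=-\tfrac14\dot\gamma^{\mu\nu}\dot\gamma_{\mu\nu}-\gamma^{\mu\kappa}\dot\gamma_{\kappa\nu}\partial_\mu\beta^\nu+\tfrac12\gamma^{\mu\kappa}\gamma_{\nu\tau}\partial_\mu\beta^\nu\partial_\kappa\beta^\tau+\tfrac12\partial_\mu\beta^\nu\partial_\nu\beta^\mu-\tfrac1d(\partial\cdot\beta)^2,\\
R&=-\partial_\mu\partial_\nu\gamma^{\mu\nu}+\tfrac14\gamma^{\mu\nu}\partial_\mu\gamma^{\kappa\tau}\partial_\nu\gamma_{\kappa\tau}+\tfrac12\gamma_{\mu\nu}\partial_\kappa\gamma^{\mu\tau}\partial_\tau\gamma^{\nu\kappa}.
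\end{aligned}\tag{3.5}$$

Every term of $L$ has two derivatives, and none depends explicitly on $z$. For $\Lambda=0$ one drops the factor $z^{-2}$ in (3.1) and takes $\chi=K$. The same calculation then gives the same $L$, with weight $1$ in place of $z^{1-d}$. This weight is the only difference between the two theories.

### 3.2 Feynman rules for Mellin-momentum amplitude

The action $S$ is invariant under $z$-dependent spatial diffeomorphisms, which we fix by $\partial_\mu h_{\mu\nu}=0$. Its quadratic Lagrangian is then

$$L_2=\tfrac14\big((\partial_zh)^2+(\partial h)^2\big)+\tfrac12(\partial\beta)^2+\big(\tfrac12-\tfrac1d\big)(\partial\cdot\beta)^2-\partial a\cdot\partial\zeta+\tfrac\lambda2(\partial\zeta)^2 .\tag{3.6}$$

**Propagators:** Inverting (3.6) gives

$$\mathcal G_{hh}=2\Pi\,G_k,\quad \mathcal G_{\beta\beta}=\frac1{k^2}\Big(\delta_{\mu\nu}-\lambda\frac{k_\mu k_\nu}{k^2}\Big),\quad \mathcal G_{aa}=-\frac\lambda{k^2},\quad \mathcal G_{a\zeta}=-\frac1{k^2},\quad\mathcal G_{\zeta\zeta}=0.\tag{3.7}$$

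Only $h$ propagates in $z$. The fields $\Phi=(a,\zeta,\beta)$ are instantaneous.

**Vertices:** Each term of $L$ contains at most three factors of $\gamma^{\pm1}$ and one scalar exponential. A vertex $V$ is the sum over all ways of distributing its legs among the factors. If a set $A$ of gravitons is assigned to $\gamma$ or to $\gamma^{-1}$, that factor becomes, respectively,

$$\gamma_A=\frac1{|A|!}\sum_{\text{orderings of }A}e_{i_1}\cdots e_{i_{|A|}},\qquad\bar\gamma_A=(-1)^{|A|}\gamma_A,\tag{3.8}$$

with $\gamma_\emptyset=1$. Derivatives on it become $\partial_\mu\to i\boldsymbol k_{A\mu}$ and $\partial_z\to\omega_A=\sum_{i\in A}\omega_i$, where $\omega_i$ is $\partial_z$ acting on line $i$. A scalar assigned to an exponential contributes $\pm1$, its coefficient in the exponent.

**Amplitude:** For every $n\ge3$ and $d\ge3$,

$$\boxed{\;\mathcal M_n=z^2\sum_{\Gamma}\;\prod_{v\in\Gamma}V_v\prod_{\ell\in\Gamma}(-\mathcal G_\ell)\;}\tag{3.9}$$

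The sum is over trees with $n$ labelled external gravitons and all assignments of fields to the internal lines $\ell$. We root each tree at leg $n$, and each $G_k$ acts on the part of the tree beyond it. A derivative on an internal line acts on the corresponding end of its propagator.

In the notation of [1], distribute the factors of $z^2$ over vertices and propagators. Then (3.9) is the flat-space Feynman expansion under the substitutions

$$(i\boldsymbol k_i,\ \omega_i)\to\big(iz\boldsymbol k_i,\ \tfrac d2-2s_i\big),\qquad \frac1{k^2-\partial_z^2}\to\frac1{\mathcal D^d_k}.$$

There is no ordering ambiguity in the first substitution, because each leg of a vertex carries at most one $z$ derivative.

### 3.3 Derivation

We must show that these rules solve the Einstein equations. Expand $X=(h,\Phi)$ as

$$X=\sum_IX_I(z)\,e^{i\boldsymbol k_I\cdot x}\prod_{i\in I}\alpha_i,\qquad h_{\{i\}}=e_i\phi_{k_i},\quad\Phi_{\{i\}}=0 .$$

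At order $I$, each field equation of $S$ has a term linear in $X_I$ and nonlinear terms built from proper subsets of $I$. Move the latter to the right-hand side, divide by $z^{1-d}$, and call the result $J_I$. For $|I|\ge2$ we set

$$X_I=\mathcal G\,J_I .\tag{3.10}$$

This solves the equations of $\Phi$ and the TT projection of the equation of $h$. Iterating it and attaching leg $n$ generates (3.9).

The recursion is well defined. At large $z$ all terms decay exponentially. Near $z=0$, $G_k$ maps bounded sources to functions that are $O(z^2)$. The Lagrangian is invariant under $z\to-z$, $\beta\to-\beta$, so by induction $\partial_zh$ and $\beta$ are $O(z)$ and all sources are bounded.

**Remaining equations of $h$:** Let $I$ be a minimal set for which the $h$ equation fails, and call the failure $\mathcal E_{\mu\nu}$. The Noether identity of spatial diffeomorphisms at order $I$ reads $\boldsymbol k_I^\mu\mathcal E_{\mu\nu}=0$, since all other equations and all lower orders hold. Thus $\mathcal E$ is TT. Its TT projection vanishes by (3.10), so $\mathcal E=0$. Hence $X$ solves all the equations of $S$.

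**Slicing condition:** Under $z\to z+f(z,x)$, the fields vary at lowest order by

$$\delta a=\partial_zf-\frac{d-1}{z}f,\qquad\delta\zeta=-\frac{2(d-1)}{z}f,\qquad\delta\beta_\mu=\partial_\mu f .\tag{3.11}$$

Substituting in (3.2), the terms without spatial derivatives cancel and leave $\delta\chi=z\nabla^2f$.

The action $S_{\rm EH}$ is invariant under the full nonlinear transformation, and $S$ is stationary on our solution. So $\int\sqrt{\mathbf g}\,\chi^2$ is stationary for every compactly supported $f$. Let $I$ be a minimal set with $\chi_I\neq0$. At order $I$ this condition says

$$\int dz\,d^dx\;z^{-d}\,\chi_Ie^{i\boldsymbol k_I\cdot x}\,\nabla^2f=0 .$$

Hence $k_I^2\chi_I=0$, a contradiction. Therefore $K=d$ to all orders.

**Einstein equations:** The term added in (3.3) is quadratic in $\chi$, so its variation vanishes when $\chi=0$. The metric (3.1) is therefore Einstein, and its boundary metric is conformal to $e^{h_0}$. This establishes (3.9).

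The argument for the three steps used only $D_kG_k=1$, and not the boundary conditions on $G_k$. We will need this in Section 5.

### 3.4 Examples

The terms of $L$ that are at most linear in $\Phi$ are

$$\mathcal T-R-a\,\mathcal H+\zeta\,\mathcal T+\beta\cdot Q,$$

where

$$\mathcal T=-\tfrac14\partial_z\gamma^{\mu\nu}\partial_z\gamma_{\mu\nu},\qquad\mathcal H=\mathcal T+R,\qquad Q_\mu=\tfrac12\partial_\mu\gamma^{\nu\kappa}\partial_z\gamma_{\nu\kappa}+\partial_\nu(\gamma^{\nu\kappa}\partial_z\gamma_{\kappa\mu}).$$

For an arbitrary set $A$ of gravitons, (3.8) gives

$$\begin{aligned}
\mathcal T_A&=-\frac14\sum_{A=B\sqcup C}\omega_B\,\omega_C\,\mathrm{tr}(\bar\gamma_B\gamma_C),\\
Q_A&=i\sum_{A=B\sqcup C}\omega_C\Big[\tfrac12\boldsymbol k_B\,\mathrm{tr}(\bar\gamma_B\gamma_C)+\boldsymbol k_A\cdot\bar\gamma_B\gamma_C\Big],\\
R_A&=\boldsymbol k_A\cdot\bar\gamma_A\cdot\boldsymbol k_A-\sum_{A=B\sqcup C\sqcup F}\Big[\tfrac14(\boldsymbol k_C\cdot\bar\gamma_B\cdot\boldsymbol k_F)\,\mathrm{tr}(\bar\gamma_C\gamma_F)+\tfrac12\boldsymbol k_F\cdot\bar\gamma_C\gamma_B\bar\gamma_F\cdot\boldsymbol k_C\Big].
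\end{aligned}\tag{3.12}$$

The partitions are ordered and may have empty parts. The $n$-graviton contact vertex is $\mathcal T_A-R_A$ with $A=\{1,\dots,n\}$.

**Three-point:** Take $e_i=\varepsilon_i\varepsilon_i$ and let $x_1=(\varepsilon_2\cdot\varepsilon_3)(\varepsilon_1\cdot\boldsymbol k_2)$, with $x_2,x_3$ defined cyclically. Then $\mathcal T_{123}=0$. The two terms in the sum for $R_{123}$ contribute $-\frac12\sum_ix_i^2$ and $-\sum_{i<j}x_ix_j$ to the vertex. Hence

$$\mathcal M_3=-\tfrac12z^2(x_1+x_2+x_3)^2,\tag{3.13}$$

the expected square of the gluon amplitude.

**Four- and five-point:** The instantaneous lines can be summed into effective graviton vertices. The first iterates of the $\Phi$ equations are

$$\zeta_0=\nabla^{-2}\mathcal H,\qquad a_0=\nabla^{-2}(\lambda\mathcal H-\mathcal T),\qquad\beta_0=\nabla^{-2}\big(Q-\lambda\,\partial\,\nabla^{-2}\,\partial\cdot Q\big),$$

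all of order $h^2$. Up to terms of order $h^6$,

$$L_{\rm eff}=\mathcal T-R+\mathcal T\nabla^{-2}\mathcal H-\tfrac\lambda2\mathcal H\nabla^{-2}\mathcal H+\tfrac12\beta_0\cdot Q+L_{h\Phi\Phi}(\Phi_0),\tag{3.14}$$

$$\begin{aligned}L_{h\Phi\Phi}={}&h_{\mu\nu}\big(\partial_\mu a\,\partial_\nu\zeta-\tfrac\lambda2\partial_\mu\zeta\,\partial_\nu\zeta\big)+\big[(a-\zeta)\partial_zh_{\mu\nu}+\beta\cdot\partial h_{\mu\nu}\big]\partial_\mu\beta_\nu\\&+\tfrac12h_{\mu\nu}\big(\partial_\kappa\beta_\mu\partial_\kappa\beta_\nu-\partial_\mu\beta_\kappa\partial_\nu\beta_\kappa\big).\end{aligned}$$

Let $\mathcal V_m$ be the $m$-graviton coefficient of $L_{\rm eff}$. Then

$$\frac{\mathcal M_4}{z^2}=\mathcal V_4-\sum_{3\text{ channels}}\mathcal V_3\mathcal G_{hh}\mathcal V_3,$$

$$\frac{\mathcal M_5}{z^2}=\mathcal V_5-\sum_{10\text{ channels}}\mathcal V_3\mathcal G_{hh}\mathcal V_4+\sum_{15\text{ channels}}\mathcal V_3\mathcal G_{hh}\mathcal V_3\mathcal G_{hh}\mathcal V_3 .$$

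This has the pole structure of the ansatz in [1], with all numerators explicit. Amplitudes are defined modulo the on-shell condition and integration by parts, and we have not attempted a term-by-term comparison with the ancillary files of [1].

**Six-point:** Since $\Phi-\Phi_0=O(h^3)$, one more step suffices:

$$L_{\rm eff}=L(h,\Phi_0)-\frac12\,\frac{\delta L_{h\Phi\Phi}}{\delta\Phi}\;\mathcal G\;\frac{\delta L_{h\Phi\Phi}}{\delta\Phi}\bigg|_{\Phi_0}+O(h^7).$$

**A check of the slicing:** Take $d=3$ and $h=\mathrm{diag}(0,u,-u)$, with $u$ a function of $z$ and $x=x^1$. Then $\mathcal T=\frac12u_z^2$, $R=-\frac12u_x^2$ and $Q_1=-u_xu_z$. At second order, (3.2) gives

$$\nabla^2\chi=3\mathcal T-\tfrac34z\,(\partial_z\mathcal H-\partial_xQ_1)=\tfrac32u_z^2-\tfrac34z\,u_z(u_{zz}+u_{xx}).$$

This vanishes by the free equation $u_{zz}+u_{xx}=2u_z/z$, as it should.

## 4 Scalar integrals and cosmological correlators in momentum space

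From now on $d$ is odd.

### 4.1 Scalar integrals

The function $\phi_k$ is $e^{-kz}$ times a polynomial in $kz$ of degree $(d-1)/2$. Its first odd Taylor term is $c_dk^dz^d$, with $c_3=\frac13$. We write

$$\phi_k-\phi_{-k}=2c_dk^d\,\hat\phi_k,$$

where $\hat\phi_k=z^d+\dots$ is entire in $k^2$.

Consider functions $f=P(z)e^{-Ez}$, with $P$ a polynomial and $E\neq0$. Let $\mathcal F_+$ be spanned by those with no odd Taylor terms below $z^d$. Let $\mathcal F_-$ be spanned by those with no even Taylor terms below $z^{d-1}$. Products respect this grading. Also $\partial_z$ maps $\mathcal F_+$ to $\mathcal F_-$, and $\bar\partial$ maps $\mathcal F_-$ to $\mathcal F_+$ because $\bar\partial z^{d-1}=0$.

**Exchange integrals:** For $f=Pe^{-Ez}\in\mathcal F_+$,

$$D_Ef=\Big[2EP'-P''+\frac{d-1}{z}(P'-EP)\Big]e^{-Ez}$$

lies in $\mathcal F_+$ and has lower degree. Since $D_k=D_E+k^2-E^2$, we obtain the finite sum

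$$G_kf=U-U(0)\,\phi_k,\qquad U=\sum_{j=0}^{\deg P}\frac{(-D_E)^jf}{(k^2-E^2)^{j+1}} .\tag{4.1}$$

The reflection symmetry of $L$ and induction on (3.10) now give $h_I,a_I,\zeta_I\in\mathcal F_+$ and $\beta_I\in\mathcal F_-$.

**Contact integrals:** For $f\in\mathcal F_+$, let $\langle f\rangle$ be the finite part of $\int_0^\infty dz\,z^{1-d}f$. No logarithm occurs, because $[f]_{d-2}=0$. Expanding the incomplete gamma function gives the termwise rule

$$z^je^{-Ez}\ \mapsto\ \begin{cases}\dfrac{(j+1-d)!}{E^{\,j+2-d}},&j\ge d-1,\\[2ex]\dfrac{(-E)^{d-2-j}}{(d-2-j)!}\,H_{d-2-j},&j\le d-2,\end{cases}\tag{4.2}$$

where $H_r$ is a harmonic number and $H_0=0$. We use (4.1) and (4.2) as definitions when the exponents do not have positive real part.

Write $\langle f,g\rangle=\langle fg\rangle$. Integration by parts gives

$$\langle\bar\partial p,f\rangle+\langle p,\partial_zf\rangle=-[p]_{d-1}\,f(0),\qquad p\in\mathcal F_-,\ f\in\mathcal F_+ .\tag{4.3}$$

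This has two consequences. First, $G_kf$ vanishes at $z=0$, so

$$\langle f,G_kg\rangle=k^2\langle G_kf,G_kg\rangle+\langle\partial_zG_kf,\partial_zG_kg\rangle=\langle G_kf,g\rangle .\tag{4.4}$$

Derivatives on internal lines can likewise be integrated by parts with no boundary term. The value of a tree is therefore independent of the vertex chosen as its root.

Second, applying (4.3) twice gives $\langle\hat\phi_k,f\rangle=\langle\hat\phi_k,D_kU\rangle=-d\,U(0)$. Since $U$ is even in $k$,

$$(G_k-G_{-k})f=\frac{2c_dk^d}{d}\,\hat\phi_k\,\langle\hat\phi_k,f\rangle .\tag{4.5}$$

### 4.2 Wavefunction coefficients

For every $n\ge3$, the renormalized correlator is

$$\boxed{\;W_n=\Big\langle z^{-2}\mathcal M_n\prod_{i=1}^n\phi_{k_i}\Big\rangle\;}\tag{4.6}$$

with no further local terms. By (3.8), (4.1) and (4.2), the right-hand side is a finite algebraic expression.

To prove this, let $\pi=\partial L/\partial(\partial_zh)\in\mathcal F_-$. The equation of $h$ is $\bar\partial\pi=\delta L/\delta h$, where the variational derivative involves only spatial integrations by parts. Appendix A shows that (2.2) is equivalent to

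$$\delta W=-\int d^dx\;[\pi]_{d-1}\cdot\delta h_0 .\tag{4.7}$$

Set $I=\{1,\dots,n-1\}$. Equations (4.7) and (4.3) give

$$W_n=-e_n\cdot[\pi_I]_{d-1}=e_n\cdot\Big(\big\langle(\delta L/\delta h)_I,\phi_{k_n}\big\rangle+\big\langle\pi_I,\partial_z\phi_{k_n}\big\rangle\Big).$$

The quadratic part of $L$ contributes $\frac12e_n\cdot\big(k_n^2\langle h_I,\phi_{k_n}\rangle+\langle\partial_zh_I,\partial_z\phi_{k_n}\rangle\big)$. By (4.3) this is proportional to $h_I(0)=0$. The rest is the sum of all vertices containing leg $n$, with the currents (3.10) on their other lines. This is (4.6).

For example, in $d=3$ the rule (4.2) sends $(1,z,z^2,z^3)\,e^{-Ez}$ to $(-E,0,E^{-1},E^{-2})$. With $E=k_1+k_2+k_3$,

$$W_3=-\tfrac12(x_1+x_2+x_3)^2\Big(-E+\frac{k_1k_2+k_2k_3+k_3k_1}{E}+\frac{k_1k_2k_3}{E^2}\Big),$$

in agreement with [5].

### 4.3 Pole structure

**Energy poles:** Contract the instantaneous lines of a tree, and regard the energies of the remaining lines as independent. For a connected subtree $\Sigma$, let $E_\Sigma$ be the sum of the energies of the $r$ lines that leave it. We claim that the scalar integral is rational, and that its only poles are at $E_\Sigma=0$, with order at most

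$$\frac{(d-1)(r-2)}{2}+1 .$$

Each denominator in (4.1) and (4.2) is a signed sum of the energies of the lines leaving some subtree, and these lines determine the subtree. Those from (4.1) belong to subtrees that do not contain the root.

Fix $\Sigma$ and move the root into it. The only denominator belonging to $\Sigma$ is then $E_\Sigma$, produced by the final integral (4.2). So poles with mixed signs are absent. None of the operations raises the polynomial degree carried by a line, so the term with exponent $E_\Sigma$ has degree at most $r(d-1)/2$. Inserting this degree in (4.2) gives the bound. For $d=3$ it equals $r-1$, as assumed in [8].

**OPE limit:** Individual diagrams have poles $1/k_I^2$ and $1/k_I^4$. Let $2\le|I|\le n-2$. Work near a point where $\boldsymbol k_I$ is a small, nonzero, complex null vector and the momenta are otherwise close to generic real values. Then

$$W_n=W_n^{\rm reg}-\frac{2c_d}{d}\,k_I^d\;O_L\cdot\Pi(\boldsymbol k_I)\cdot O_R,\tag{4.8}$$

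where $W_n^{\rm reg}$, $O_L$ and $O_R$ are holomorphic in the momenta. Explicitly, $O_{L,R}=\langle\hat\phi_{k_I},J^{\mu\nu}_{L,R}\rangle$, where $J_L^{\mu\nu}$ and $J_R^{\mu\nu}$ are the graviton sources for $I$ and its complement.

The only singularity is thus that of the stress-tensor two-point function, $k_I^d\,\Pi$. This is the gravitational OPE condition left open in [1]. The proof is in Appendix B.

### 4.4 Cosmological correlators

In dS$_4$ the late-time probability distribution is $\exp(M_{\rm Pl}^2W/H^2)$. At tree level, integrating over $h_0$ joins the coefficients $W_m$ with the inverse Hessian of $W$, which is $-2\Pi/k^3$. Each $W_m$ is itself a sum of bulk trees. As for scalars [19], the effect is to add a factorized term to every graviton line:

$$\langle h_1\cdots h_n\rangle_{\text{in-in}}=\frac{M_{\rm Pl}^2}{H^2}\prod_{i=1}^n\frac{2H^2}{M_{\rm Pl}^2k_i^3}\;W_n\Big|_{G_k(z,y)\,\to\,G_k(z,y)-\phi_k(z)\phi_k(y)/k^3}.\tag{4.9}$$

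In the added term, derivatives in the vertices act directly on $\phi_k$. The vertices are unchanged.

## 5 The all-plus wavefunction

Let $d=3$ and $\Psi_n=-W_n/2$, which is the normalization of [8,10]. Let $\mathrm{CS}=\int\mathrm{tr}(\Gamma d\Gamma+\frac23\Gamma^3)$ be the Chern–Simons functional of the Levi-Civita connection of $e^{h_0}$. Orient it so that $\frac14\mathrm{CS}_2^{++}=\Psi_2^{++}$. Define $\Delta_\ell F=F(k_\ell)-F(-k_\ell)$, at fixed spatial momenta and polarizations. He, Mei and Mo [10] proposed that

$$\Psi_n^{+\cdots+}=\frac14\mathrm{CS}_n^{+\cdots+}+\sum_{r=1}^{n-3}(-1)^{r+1}\sum_{T\in\mathbb T_{n,r}}\;\prod_{\ell\in T}\frac2{k_\ell^3}\;\prod_{v\in T}\Big[\Big(\prod_{\ell\ni v}\Delta_\ell\Big)\Psi_v\Big].\tag{5.1}$$

Here $\mathbb T_{n,r}$ is the set of trees with $n$ labelled legs, $r$ internal lines and vertices of valence at least three. Each vertex carries a full lower-point coefficient $\Psi_v$. Both ends of each internal line have negative helicity, with $e^-(\boldsymbol k)\cdot e^-(-\boldsymbol k)=1$.

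They derived the gluon version by comparing the physical solution with a self-dual reference solution, and argued for (5.1) by analogy. We follow their strategy. The rules of Section 3 supply the missing construction of the reference metric, together with control of its local terms.

**Reference solution:** Split $\Pi=\Pi^++\Pi^-$ by helicity. Run the recursion (3.10) with positive-helicity external legs and with

$$\mathcal G_{hh}^{\rm ref}=2\Pi^+G_k+2\Pi^-G_{-k}.\tag{5.2}$$

The exponents that occur are signed sums of energies. At generic momenta they are nonzero and no denominator in (4.1) vanishes. By Section 3.3 the result is an Einstein metric with $K=3$. It lies in the classes $\mathcal F_\pm$, and $h(0)=h_0$.

**Self-duality:** Let $\mathcal W^-$ be the anti-self-dual Weyl tensor of $z^2\mathbf g$. At linear order it is proportional to $(\partial_z^2+k^2)h+2\,\mathrm{curl}\,\partial_zh$, with $\mathrm{curl}\,e^\pm=\pm k\,e^\pm$. Since

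$$(\partial_z^2+k^2)\phi_k=-2k\,\partial_z\phi_k,$$

it vanishes on both $e^+\phi_k$ and $e^-\phi_{-k}$.

Suppose $\mathcal W^-$ vanishes on all proper subsets of $I$. For an Einstein metric, the Bianchi identity says that $z^{-1}\mathcal W^-$ is divergence-free with respect to $z^2\mathbf g$. At order $I$ this is the free spin-two equation in flat space. So $\mathcal W_I^-$ can contain only the exponentials $e^{\pm k_Iz}$.

Now consider the exponents of the solution. Every term at order $I$, apart from the homogeneous terms in (4.1), has as its exponent a signed sum of energies over a partition of $I$ into at least two parts. The same holds for the nonlinear terms in $\mathcal W_I^-$. Generically these sums differ from $\pm k_I$.

Hence $\mathcal W^-_I$ equals the linearized Weyl tensor of the homogeneous terms. By (5.2) these are of the form $e^+\phi_{k_I}$ and $e^-\phi_{-k_I}$, so $\mathcal W_I^-=0$. By induction the reference metric is self-dual.

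**Boundary value:** For a self-dual Einstein metric, $g_{(3)}$ is a fixed multiple of the Cotton tensor of $g_{(0)}$ [18]. The Cotton tensor is the variation of CS, and this variation is Weyl invariant. The constant is fixed by the linear solution $e^+\phi_k$. So the right-hand side of (2.2) equals $-\frac12\delta\,\mathrm{CS}$.

Appendix A and Section 4.2 use only the field equations, the classes $\mathcal F_\pm$ and the condition $h_I(0)=0$. They therefore apply to the reference solution, and its tree sum is

$$W_n^{\rm ref}=-\tfrac12\,\mathrm{CS}_n^{+\cdots+}.\tag{5.3}$$

**Sewing:** By (4.5) with $d=3$,

$$-\mathcal G_{hh}^{\rm ref}=-\mathcal G_{hh}+\frac{\Pi^-}{k^3}\;\Delta\phi_k\,\langle\Delta\phi_k,\,\cdot\,\rangle .$$

Expand every line of $W_n^{\rm ref}$ in this way. Each use of the second term cuts a line and leaves the mode $e^-\Delta\phi_k$ at both ends. For a fixed set of cuts, the remaining sums factorize. By (4.6), each component sums to a full physical coefficient, with $\Delta$ acting on its cut legs. Thus

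$$W_n^{\rm ref}=W_n+\sum_{r\ge1}\sum_{T\in\mathbb T_{n,r}}\prod_\ell\frac1{k_\ell^3}\prod_v\Big[\Big(\prod_{\ell\ni v}\Delta_\ell\Big)W_v\Big].$$

A tree with $r$ internal lines has $r+1$ vertices. Substituting (5.3) and $W=-2\Psi$ gives (5.1).

No term of (5.1) is singular at a generic zero of $k_1+\dots+k_n$. As anticipated in [10], the all-plus coefficient therefore has no total-energy pole of any order for $n\ge4$.

## 6 Conclusion

On slices with $K=d$, Einstein gravity in the Poincaré patch differs from flat-space gravity only by the weight $z^{1-d}$. This gives the graviton Mellin-momentum amplitude at every multiplicity, with no ansatz and no soft-limit input. For odd $d$ it also gives the exact wavefunction coefficients, the cancellation of their OPE poles and, in dS$_4$, the all-plus sewing formula.

For even $d$, Section 3 still provides the bulk solution and the amplitude. Extracting the correlator then requires the Weyl anomaly, which we have not treated. Loops would require the Faddeev–Popov determinant of the slicing condition and a regularization of the instantaneous lines. It would be interesting to know whether the flat-space form of the vertices survives there.

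## Appendix A: The boundary stress tensor

We derive (4.7). From (3.4),

$$\pi\cdot\delta h=e^{\zeta-a}\,\mathrm{tr}(\sigma\gamma^{-1}\delta\gamma),$$

where $\delta\gamma$ is the variation of $e^h$. Here $\sigma\in\mathcal F_-$, and the other factors have no odd terms below $z^d$. So the coefficient of $z^{d-1}$ is obtained by taking $[\sigma]_{d-1}$ and evaluating the other factors at $z=0$.

At $z=0$, the condition $K=d$ gives $N=1$, and so $e^{\zeta-a}=\sqrt{g_{(0)}}$ with $g_{(0)}=g|_{z=0}$. Since $W$ is Weyl invariant, the conformal factor between $g_{(0)}$ and $e^{h_0}$ is irrelevant. It remains to show that

$$[\sigma]_{d-1}=\tfrac d2\,g_{(0)}^{-1}g_{(d)} .\tag{A.1}$$

We pass to Fefferman–Graham coordinates in three steps, working with Taylor series in $z$.

1. Remove the shift by the flow $\partial_zx=-\beta$, starting from the identity at $z=0$. This map has no odd terms below $z^d$, so the same remains true of $N$ and $g$. The tensor $\sigma$ is $O(z)$, so $[\sigma]_{d-1}$ is unchanged. It now equals the traceless part of $\frac d2g_{(0)}^{-1}[g]_d$.

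2. Replace $z$ by $z\,(1-[N]_dz^d/d)$. This removes the $z^d$ term of $N$, changes $[g]_d$ by a multiple of $g_{(0)}$, and alters the mixed components only at order $z^{d+1}$. Now $z^2\mathbf g$ is the sum of a metric symmetric under $z\to-z$, the term $z^d[g]_d$, and a remainder $O(z^{d+1})$.

3. Bring the symmetric metric to Fefferman–Graham form. The transformation commutes with the reflection and has the form $z\to z+O(z^3)$, $x\to x+O(z^2)$. It therefore preserves the first odd coefficient. The other two terms correct the transformation only at relative order $z^{d+1}$.

Hence $g_{(d)}$ equals $[g]_d$ as it stands after step 2. It is traceless, so (A.1) follows from step 1.

## Appendix B: Cancellation of the OPE poles

Write $k=k_I$. Denote the sources of $(h,\beta,a,\zeta)$ by $(J^{\mu\nu},J^\mu,\rho,\eta)$, and set $q=\partial_\mu J^\mu$. Subscripts $L$ and $R$ refer to $I$ and its complement. These sources are built from proper subsets, so they are holomorphic at $k^2=0$. So are the trees with no line in the channel $I$.

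By root independence, the remaining trees sum to $-\mathcal B$, where

$$\mathcal B=2\langle J_L^{\mu\nu},(\Pi\,G_kJ_R)_{\mu\nu}\rangle+\frac{\langle J_L^\mu,J_R^\mu\rangle}{k^2}-\frac{\lambda\langle q_L,q_R\rangle}{k^4}-\frac{\lambda\langle\rho_L,\rho_R\rangle+\langle\rho_L,\eta_R\rangle+\langle\eta_L,\rho_R\rangle}{k^2}.\tag{B.1}$$

By (4.5), the part of $-\mathcal B$ that is odd in $k$ is the second term of (4.8). We must show that the even part is holomorphic.

**Conservation laws:** By Section 3.3, the sources equal the linearized equations of $S$ evaluated on $X_I$, in all components. They therefore obey the linearized Noether identities.

A spatial diffeomorphism acts by $\delta\beta=\partial_z\xi$, $\delta\zeta=2(d-1)\,\partial\cdot\xi/d$ and $\delta a=\lambda\,\delta\zeta$, while $\delta h$ is the traceless part of $2\partial_{(\mu}\xi_{\nu)}$. Define

$$\theta=\eta+\lambda\rho,\qquad t^{\mu\nu}=J^{\mu\nu}+\frac{d-1}{d}\,\theta\,\delta^{\mu\nu}.$$

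The spatial identity and the identity for (3.11) are

$$\partial_\nu t^{\mu\nu}=-\tfrac12\bar\partial J^\mu,\qquad q+\partial_z\rho+\frac{2(d-1)}{z}\,\eta=\frac{2(d-1)}{d\,z}\,k^2\chi_{\rm lin}.\tag{B.2}$$

Here $\chi_{\rm lin}$ is the part of $\chi_I$ linear in $X_I$. Since $\chi_I=0$, it equals minus a sum of products of lower currents, and so is holomorphic. The last term of (B.2) therefore vanishes at $k^2=0$.

**The projector:** We may replace $J^{\mu\nu}$ by $t^{\mu\nu}$ in (B.1). Let $v^\mu=\partial_\nu t^{\mu\nu}=-\frac12\bar\partial J^\mu$ and $s=\partial\cdot v=-\frac12\bar\partial q$. Then

$$t_L\cdot\Pi\cdot t_R=t_L\cdot t_R-(d-1)\theta_L\theta_R-\frac{2v_L\cdot v_R+\theta_Ls_R+s_L\theta_R}{k^2}+\frac{2\lambda\,s_Ls_R}{k^4}.\tag{B.3}$$

For $p\in\mathcal F_-$ define $Yp=(p+\partial_zG_k\bar\partial p)/k^2$. The equation $D_kG_k=1$ and (4.3) give

$$\bar\partial\,Yp=G_k\bar\partial p,\qquad\langle\bar\partial p_L,G_k\bar\partial p_R\rangle=\langle p_L,p_R\rangle-k^2\langle p_L,Yp_R\rangle .\tag{B.4}$$

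The function $Yp$ is holomorphic in $k$ at $k=0$. To see this, take $p$ with a single exponent and write $G_k\bar\partial p=U-U(0)\phi_k$ as in (4.1). The ratio $\partial_z\phi_k/k^2$ is holomorphic. Also $\bar\partial(p+\partial_zU)=k^2U$, and $\bar\partial$ annihilates only $z^{d-1}$. So $p+\partial_zU$, which is holomorphic in $k^2$, vanishes at $k^2=0$.

Substitute (B.3) and (B.4) into (B.1). The $1/k^4$ terms cancel, as does the $1/k^2$ term of the vector source. With $u=G_k\bar\partial q$, we are left with

$$\mathcal B=2\langle t_L^{\mu\nu},G_kt_R^{\mu\nu}\rangle-2(d-1)\langle\theta_L,G_k\theta_R\rangle+\langle J_L^\mu,YJ_R^\mu\rangle+\frac{C}{k^2},$$

$$C=\langle\theta_L,u_R\rangle+\langle u_L,\theta_R\rangle-\lambda\langle q_L,Yq_R\rangle-\lambda\langle\rho_L,\rho_R\rangle-\langle\rho_L,\eta_R\rangle-\langle\eta_L,\rho_R\rangle .$$

The first three terms of $\mathcal B$, and $C$ itself, are holomorphic in $k$ and the momenta.

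**The last residue:** Set $k=0$. All other energies have positive real part. So $u$ is bounded and $Yq=O(z)$ at large $z$, and integration by parts leaves no term at infinity.

Finiteness of $Yq$ gives $\partial_zu=-q$. Together with $u(0)=0$, (4.3) and (B.4), this implies $\langle q_L,Yq_R\rangle=\langle u_L,u_R\rangle$. Put $m=u-\rho$. The second identity in (B.2) becomes $z\partial_zm=2(d-1)\eta$, and

$$C=\langle\eta_L,m_R\rangle+\langle m_L,\eta_R\rangle-\lambda\langle m_L,m_R\rangle=\frac1{2(d-1)}\,\mathrm{f.p.}\!\int_0^\infty dz\;\partial_z\big(z^{2-d}m_Lm_R\big).$$

The upper limit gives zero because $m$ is bounded. The lower limit gives a multiple of $[m_Lm_R]_{d-2}$, which vanishes because $m$ has no odd terms below $z^d$. So $C=0$ at $k=0$.

The even part of $C$ is a holomorphic function of the momenta that vanishes on the smooth hypersurface $\boldsymbol k_I^2=0$. It is therefore divisible by $\boldsymbol k_I^2$. The even part of $\mathcal B$ is thus holomorphic, which proves (4.8).

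## References

[1] J. Mei and Y. Mo, *From on-shell amplitude in AdS to cosmological correlators: gluons and gravitons*, arXiv:2410.04875; see also arXiv:2402.09111.

[2] J. Mei, arXiv:2305.13894.

[3] H. Gomez, R. Lipinski Jusinskas, A. Lipstein and C. Lopez-Arcos, arXiv:2606.23776.

[4] M. Nabavi, G. L. Pimentel, F. Rost, M. dos Santos and J. Trnka, arXiv:2610.28724.

[5] J. Maldacena, astro-ph/0210603; J. Maldacena and G. L. Pimentel, arXiv:1104.2846.

[6] J. Bonifacio, H. Goodhew, A. Joyce, E. Pajer and D. Stefanyszyn, arXiv:2212.07370.

[7] C. Armstrong, H. Gomez, R. Lipinski Jusinskas, A. Lipstein and J. Mei, arXiv:2209.02709.

[8] Y. Mo, *Symmetry and Locality Fix the Yang–Mills and Graviton Wavefunctions in de Sitter Space*, arXiv:2612.48585.

[9] H. Gomez, R. Lipinski Jusinskas, A. Lipstein and C. Lopez-Arcos, arXiv:2610.32957; *Berends–Giele currents of self-dual Yang–Mills and gravity in AdS$_4$*, arXiv:2612.18639.

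[10] S. He, J. Mei and Y. Mo, *All-plus Yang–Mills and gravity wavefunctions in de Sitter space*, arXiv:2610.34261.

[11] J. W. York, Phys. Rev. Lett. 28 (1972) 1082.

[12] K. Nakao, K. Maeda, T. Nakamura and K. Oohara, Phys. Rev. D 44 (1991) 1326; K. Nakao, K. Yamamoto and K. Maeda, Phys. Rev. D 47 (1993) 3203.

[13] J. Bellorín, A. Restuccia and A. Sotomayor, arXiv:1302.1357; R. Loll and L. Pires, arXiv:1407.1259.

[14] Y.-Z. Li, arXiv:2212.13195; C. Chowdhury, A. Lipstein, J. Marshall, J. Mei and I. Sachs, arXiv:2503.10598.

[15] D. Anninos, T. Anous, D. Z. Freedman and G. Konstantinidis, arXiv:1406.5490; H. Goodhew, arXiv:2210.09977.

[16] N. Arkani-Hamed, P. Benincasa and A. Postnikov, arXiv:1709.02813; A. Hillman and E. Pajer, arXiv:2112.01619.

[17] S. de Haro, K. Skenderis and S. N. Solodukhin, hep-th/0002230.

[18] D. S. Mansi, A. C. Petkou and G. Tagliabue, arXiv:0808.1213; S. de Haro, arXiv:0808.2054.

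[19] C. Sleight and M. Taronna, arXiv:2109.02725.
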